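\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakU}{\mathfrak{U}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\nm}[1]{\lVert #1 \rVert}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spra}{Spra}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Bisection and glueing on reified adic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs, starting from the definitions, of Kedlaya's acyclicity and glueing theorems for reified adic spectra, together with spectrality and both of his criteria for sheafiness. A maximal filter argument replaces the refinement of coverings, and one product of three elementary matrices glues both vector bundles and coherent sheaves.
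\end{abstract}

\maketitle

Kedlaya \cite{reified} attaches to an affinoid Banach ring $(A, A^{\Gr})$ a \emph{reified adic spectrum} $X$ carrying a structure presheaf $\calO$. His main result is that the theorems of Tate and Kiehl hold on $X$, with no base field and no topologically nilpotent unit. With the statements that support it, the result reads as follows.
\begin{itemize}
\item
The space $X$ is spectral, and its rational subspaces form a basis of quasicompact open sets (Theorem~\ref{T:spectral}).
\item
If $\calO$ is a sheaf, then it is acyclic (Theorem~\ref{T:Tate}), and vector bundles on $X$ are equivalent to finite projective $A$-modules (Theorem~\ref{T:bundles}).
\item
The presheaf $\calO$ is a sheaf if $(A,A^{\Gr})$ is really stably uniform or really strongly noetherian (Theorems~\ref{T:uniform} and~\ref{T:noetherian}). In the second case, coherent sheaves on $X$ are equivalent to finite $A$-modules (Theorem~\ref{T:coherent}).
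\end{itemize}
These are Theorems 6.3, 7.14, 7.15, 8.3, 8.15 and 8.16 of \cite{reified}. The purpose of this paper is to prove them more simply, under the same hypotheses.

The proof in \cite{reified} follows \cite{BGR} and \cite[\S 2]{kedlaya-liu}. Later direct treatments for Huber's spaces, such as \cite{aws, johansson, liu}, have the same outline. One proves spectrality by way of larger spaces of valuations and their patch topologies. One then refines coverings in several steps until only two-term coverings remain. For these, one constructs global generators of a sheaf on one half, proves separately that they suffice on the other half, and finally proves finiteness or projectivity of the module of sections. Other approaches to theorems of this kind use condensed mathematics \cite{andreychev}, derived geometry \cite{bambozzi-kremnizer}, or finiteness theorems for projective morphisms \cite{zavyalov}.

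We shorten the direct proof in three places.
\begin{itemize}
\item
A filter which chooses a half of every bisection is a point (Lemma~\ref{L:point}). This one fact gives quasicompactness, sobriety, and every reduction to two-term coverings. No covering is ever refined, and neither the patch topology nor a larger space of valuations appears.
\item
Two systems of generators on the halves of a bisection differ, after adding zeros, by a product of three elementary matrices. Factoring that matrix glues the generators on both halves at once, and for a vector bundle it glues the splittings as well (Lemma~\ref{L:glue}). This replaces the theory of glueing squares in \cite[\S 2.7]{kedlaya-liu}.
\item
Both criteria for sheafiness come from one telescoping sum (Lemma~\ref{L:telescope}). We need neither the open mapping theorem, nor Berkovich's formula for the spectral seminorm, nor a fibrewise criterion for flatness.
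\end{itemize}
We take only definitions from \cite{reified}; even the well-definedness of $\calO$ is proved below. The outside inputs are textbook commutative algebra, the Mayer--Vietoris sequence, and Leray's theorem on acyclic coverings. The comparison with Berkovich spaces and the perfectoid examples in \cite[\S\S 9--11]{reified} are separate matters, which we do not discuss.

Several of the ideas have a history. The description of points by prime filters is due to van der Put, Schneider and Huber \cite{vanderput, vanderput-schneider, huber1}. Our observation is that it is enough to test primality on bisections, and that this can be proved before anything is known about the space. The elementary matrices are those of Whitehead's lemma, used in the manner of Milnor's patching of projective modules \cite[\S 2]{milnor}. Block triangular matrices serve a similar purpose in the classical proof of Cartan's Theorem~A \cite[Chapter~VI]{gunning-rossi}; see also \cite{harbater-hartmann} for the link between factorization and patching. The splitting of Laurent series is Tate's, and the factorization of matrices near the identity is Cartan's lemma. Further debts are noted where they arise.

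\section{Points and bisections}
\label{sec:points}

Throughout \S\ref{sec:points}, fix an affinoid seminormed ring $(A,A^{\Gr})$ in the sense of \cite[Definition~6.1]{reified}; completeness is not yet needed. Rings are commutative. Seminorms are ultrametric and submultiplicative, and satisfy $\nm{-a} = \nm{a}$ and $\nm{1} \leq 1$, as we may arrange by passing to an equivalent seminorm.

\begin{defn} \label{D:spectrum}
For $r>0$, let $A^{\circ,r}$ be the set of $a \in A$ for which the sequence $r^{-n}\nm{a^n}$ is bounded. The graded ring $A^{\Gr}$ determines subsets $A^{+,r}$ of $A$, about which we need to know only that
\[
\{a \in A: \nm{a} < r\} \subseteq A^{+,r} \subseteq A^{\circ,r}.
\]
The largest choice $A^{\Gr} = \Gr A$ gives $A^{+,r} = A^{\circ,r}$.

A \emph{reified semivaluation} is a multiplicative map $v: A \to \Gamma \cup \{0\}$ with $v(0)=0$, $v(1)=1$ and $v(a+b) \leq \max\{v(a),v(b)\}$, where $\Gamma$ is a totally ordered abelian group containing the positive reals $\RR^+$ as an ordered subgroup. We shrink $\Gamma$ to the group of elements $q\,v(a)/v(b)$ with $q \in \RR^+$ and $v(ab) \neq 0$, and identify $v$ and $v'$ if they differ by an isomorphism of ordered groups fixing $\RR^+$. The space $X = \Spra(A,A^{\Gr})$ consists of those $v$ such that
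\begin{enumerate}
\item[(a)] $v(a) \leq r$ for all $r>0$ and $a \in A^{+,r}$;
\item[(b)] each nonzero value $v(a)$ is bounded below by a positive real number.
\end{enumerate}
Write $|a|$ for the function $v \mapsto v(a)$ on $X$. By (a), it is bounded above by a real number. The topology of $X$ is generated by the sets $\{|a| \leq q|b| \neq 0\}$ for $a,b \in A$ and $q>0$. Membership in these sets determines the kernel of $v$ and all comparisons in $\Gamma$, so $X$ is $T_0$.
\end{defn}

\begin{defn} \label{D:rational}
A \emph{rational subspace} of $X$ is a set of the form
\begin{equation} \label{eq:rational}
\{|f_i| \leq q_i |f_0| \quad (i=1,\dots,n)\},
\end{equation}
where $q_i>0$, $f_i \in A$, and $f_1,\dots,f_n$ generate the unit ideal. Writing $1 = \sum_i h_i f_i$, we see that the inequalities force $|f_0| \geq c$ for some real $c>0$. In particular, \eqref{eq:rational} is open.

Both $\emptyset$ and $X$ are rational. The intersection of \eqref{eq:rational} with $\{|g_j| \leq r_j |g_0|\}$ is rational: it is defined by $|f_i g_j| \leq q_i r_j |f_0 g_0|$ for all $i,j \geq 0$, where $q_0=r_0=1$. By condition (b) above, $\{|a| \leq q|b| \neq 0\}$ is the union over $c>0$ of the rational subspaces $\{|a| \leq q|b|,\ 1 \leq c^{-1}|b|\}$. The rational subspaces therefore form a basis.
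\end{defn}

\begin{defn}
Let $U$ be a rational subspace. Choose $q>0$ and $a,b \in A$ such that $|b| \geq c$ on $U$ for some real $c>0$. The \emph{bisection} of $U$ by $(a,b,q)$ is its covering by the two \emph{halves}
\[
U_- = U \cap \{|a| \leq q|b|\}, \qquad U_+ = U \cap \{|a| \geq q|b|\}.
\]
These are rational, since we may add the conditions $|b| \geq c$ and $|a| \geq qc$, respectively. Put $U_0 = U_- \cap U_+$. A bisection of $U$ restricts to a bisection of every rational subspace contained in $U$.

A \emph{filter} is a family of nonempty rational subspaces which contains $X$ and is closed under finite intersections and under passage to larger rational subspaces. It is \emph{decisive} if, for every bisection of one of its members, it contains at least one half.
\end{defn}

\begin{lemma} \label{L:point}
Every decisive filter $\Phi$ is the family of rational neighborhoods of a point of $X$.
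\end{lemma}
\begin{proof}
Say that a statement holds \emph{eventually} if it holds at all points of some member of $\Phi$. Let $S$ be the multiplicative set of those $b \in A$ for which there is a real $c>0$ with $|b| \geq c$ eventually. Bisecting $X$ by $(a,1,c)$ shows that $a \notin S$ if and only if, for each $c>0$, we have $|a| \leq c$ eventually. Hence $A \setminus S$ is an ideal.

Let $\Gamma$ be the group of functions $q|a|/|b|$ with $q>0$ and $a,b \in S$, taken up to eventual equality and ordered by eventual inequality. The order is total because $\Phi$ is decisive, and $\RR^+$ embeds in $\Gamma$ because the members of $\Phi$ are nonempty. Define $v(a)$ to be the class of $|a|$ if $a \in S$, and $0$ otherwise. Then $v$ is multiplicative, and for $a \in A$, $b \in S$ and $q>0$,
\begin{equation} \label{eq:transfer}
v(a) \leq q\,v(b) \iff |a| \leq q|b| \text{ eventually}.
\end{equation}
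(If $a \notin S$, both sides are true.) If $v(a) \leq v(b) \neq 0$, then $|a+b| \leq |b|$ eventually, so $v(a+b) \leq v(b)$. Thus $v$ is a reified semivaluation. By \eqref{eq:transfer}, it satisfies conditions (a) and (b) of Definition~\ref{D:spectrum}, so $v \in X$.

Let $W$ be given by \eqref{eq:rational}. Each of the conditions $v \in W$ and $W \in \Phi$ forces $f_0 \in S$. They are therefore equivalent, by \eqref{eq:transfer}.
\end{proof}

All of our passages from local to global use the next lemma. Its proof is modeled on that of Alexander's subbase theorem.

\begin{lemma}[Bisection principle] \label{L:bisection}
Let $W$ be a rational subspace. Suppose that certain rational subspaces of $X$ contained in $W$ are called \emph{good}, subject to the following conditions.
\begin{enumerate}
\item[(a)] The empty set is good, as is any rational subspace contained in a good one.
\item[(b)] Every point of $W$ has a good neighborhood.
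\item[(c)] If both halves of some bisection of $V$ are good, then so is $V$.
\end{enumerate}
Then $W$ is good.
\end{lemma}
\begin{proof}
Suppose not. By Zorn's lemma, there is a filter $\Phi$ which is maximal among those containing $W$ and no good subspace. Suppose that $U \in \Phi$ has a bisection with neither half in $\Phi$. By maximality and (a), there are $V', V'' \in \Phi$ such that $V' \cap U_-$ and $V'' \cap U_+$ are good. The member $U \cap V' \cap V''$ of $\Phi$ then has two good halves, so is good, a contradiction. Hence $\Phi$ is decisive. By Lemma~\ref{L:point}, it consists of the rational neighborhoods of a point of $W$, which contradicts (b).
\end{proof}

In each application, condition (a) will be evident.

\begin{theorem} \label{T:spectral}
The space $X$ is spectral, and the rational subspaces form a basis of quasicompact open subsets.
\end{theorem}
\begin{proof}
Given an open covering of a rational subspace $W$, call $V \subseteq W$ good if finitely many members cover it. By Lemma~\ref{L:bisection}, $W$ is good. Thus $X$ is quasicompact and has a basis of quasicompact open sets closed under finite intersections.

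If $Z \subseteq X$ is closed and irreducible, the rational subspaces meeting $Z$ form a decisive filter. The point supplied by Lemma~\ref{L:point} has closure $Z$. It is the only such point because $X$ is $T_0$.
\end{proof}

\section{The structure presheaf}
\label{sec:presheaf}

From now on, $A$ is a Banach ring. Homomorphisms of Banach rings are understood to be bounded. We write $A\{T_1/q_1,\dots,T_n/q_n\}$ for the completion of the polynomial ring under the Gauss norm with $\nm{T_i} = q_i$. For any Banach ring $C$, put $\Spra(C) = \Spra(C, \Gr C)$. If $C$ is a Banach $A$-algebra, restriction gives a map $\Spra(C) \to X$.

The next two lemmas serve to define $\calO$. Their proofs are pared-down versions of those of \cite[Lemmas~7.2 and~7.4]{reified} and \cite[Lemma~3.3]{huber1}.

\begin{lemma} \label{L:valuative}
Let $C$ be a Banach ring, and let $x \in C$ and $r>0$.
\begin{enumerate}
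\item[(a)] We have $x \in C^{\circ,r}$ if and only if $|x| \leq r$ on $\Spra(C)$.
\item[(b)] The element $x$ is a unit if and only if $|x|$ vanishes nowhere on $\Spra(C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both forward implications are clear. Suppose that $x \notin C^{\circ,r}$. Give the group ring $D = C[\RR^+]$ the norm $\nm{\sum_s c_s[s]} = \max_s s\nm{c_s}$. Its power-bounded elements form a subring $D^\circ$ which is integrally closed in $D$ and does not contain $y = x[1/r]$. Hence $1/y$ is not a unit in the subring $R$ of $D[1/y]$ generated by $D^\circ$ and $1/y$. Choose a maximal ideal $\frakm$ of $R$ containing $1/y$ and a minimal prime $\frakp \subseteq \frakm$. Being minimal, $\frakp$ lies under a prime of $D[1/y]$. In the residue field of that prime, choose a valuation ring dominating $(R/\frakp)_{\frakm}$. It gives a semivaluation $w$ on $D$ with $w \leq 1$ on $D^\circ$ and $w(y)>1$.

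For $s<1$ we have $[s]^N y \in D^\circ$ for large $N$, so $w([s])<1$. The map $s \mapsto w([s])$ therefore reifies $w|_C$. We have $w(x)>r$, and $w(c) \leq s$ for $c \in C^{\circ,s}$. The elements of $C$ whose values lie below all of $\RR^+$ form a prime ideal. Changing their values to $0$ gives a point of $\Spra(C)$ at which $|x|>r$. This proves (a).

If $x$ is not a unit, then $C' = C/\overline{xC}$ is nonzero, because the units of $C$ form an open set. Since $1 \notin (C')^{\circ,1/2}$, part (a) supplies a point of $\Spra(C')$. Its restriction to $C$ kills $x$, proving (b).
\end{proof}

\begin{lemma} \label{L:universal}
For $U$ given by \eqref{eq:rational}, put
\[
\calO(U) = A\{T_1/q_1,\dots,T_n/q_n\}/\overline{(f_0T_1-f_1,\dots,f_0T_n-f_n)}.
\]
For a Banach $A$-algebra $C$, there is at most one $A$-homomorphism $\calO(U) \to C$. There is one if and only if $\Spra(C)$ maps into $U$.
\end{lemma}
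\begin{proof}
In $\calO(U)$ we have $1 = f_0 \sum_i h_i T_i$. So a homomorphism exists if and only if $f_0$ is a unit in $C$ and $f_i/f_0 \in C^{\circ,q_i}$ for all $i$, and it must send $T_i$ to $f_i/f_0$. Now apply Lemma~\ref{L:valuative}.
\end{proof}

\begin{defn}
By Lemma~\ref{L:universal}, $\calO(U)$ depends only on $U$, and there are canonical maps $\calO(U) \to \calO(V)$ for $V \subseteq U$. We have $\calO(X)=A$ and $\calO(\emptyset)=0$. The \emph{structure presheaf} $\calO$ takes an open set to the inverse limit of $\calO(U)$ over the rational subspaces $U$ which it contains. The pair $(A,A^{\Gr})$ is \emph{sheafy} if $\calO$ is a sheaf.
\end{defn}

\begin{defn} \label{D:Laurent}
Given a bisection of $U$ by $(a,b,q)$, we use the following notation. Put $B = \calO(U)$ and $B_* = \calO(U_*)$ for $* \in \{-,+,0\}$. Lemmas~\ref{L:valuative} and~\ref{L:universal} show that $b$ is a unit in $B$; put $f = a/b$. Let $L = B\{T/q,q/T\}$ be the ring of series $z = \sum_{k \in \ZZ} z_k T^k$ over $B$ with $q^k\nm{z_k} \to 0$ as $|k| \to \infty$, normed by $\nm{z} = \max_k q^k \nm{z_k}$. Let $L_{\geq 0}$, $L_{\leq 0}$, $L_{<0}$ be the direct summands in which only the indicated exponents occur.
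\end{defn}

\begin{lemma} \label{L:Laurent}
For any bisection, we have
\[
B_- = L_{\geq 0}/\overline{(T-f)L_{\geq 0}}, \qquad
B_+ = L_{\leq 0}/\overline{(T-f)L_{<0}}, \qquad
B_0 = L/\overline{(T-f)L}.
\]
For the quotient norms, the maps $B_\pm \to B_0$ do not increase norms, and the following hold.
\begin{enumerate}
\item[(a)] Each $z \in B_0$ equals $x-y$ for some $x \in B_-$ and $y \in B_+$ of norm at most $2\nm{z}$.
\item[(b)] The image of $B_+$ in $B_0$ is dense.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $(T-f)L_{<0} = (1-fT^{-1})L_{\leq 0}$. A Banach $B$-algebra $C$ receives a map from the first quotient if and only if $f \in C^{\circ,q}$, from the second if and only if $f$ has an inverse in $C^{\circ,1/q}$, and from the third if and only if both hold. These maps are unique. By Lemma~\ref{L:valuative}, the quotients thus have the universal properties of Lemma~\ref{L:universal} for $U_-$, $U_+$, $U_0$.

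For (a), lift $z$ to a series of norm at most $2\nm{z}$ and split it in $L = L_{\geq 0} \oplus L_{<0}$. For (b), the image contains $B$, $T^{-1}$, and $T=f$.
\end{proof}

\section{Acyclicity}

\begin{lemma} \label{L:acyclic}
Let $W$ be a rational subspace, and let $\calF$ be a presheaf of abelian groups on the rational subspaces contained in $W$, with $\calF(\emptyset)=0$. Suppose that
\begin{equation} \label{eq:sequence}
0 \to \calF(V) \to \calF(V_-) \oplus \calF(V_+) \to \calF(V_0) \to 0
\end{equation}
is exact for every bisection of every rational $V \subseteq W$. Then the associated sheaf $\calG$ satisfies $\calG(U) = \calF(U)$ and $H^i(U,\calG)=0$ for all rational $U \subseteq W$ and all $i>0$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{L:bisection} to $U$ three times.

If $s \in \calF(U)$ vanishes in $\calG(U)$, call $V$ good if $s|_V=0$. Condition (c) is the injectivity in \eqref{eq:sequence}, so $s=0$. Hence $\calF$ is a subpresheaf of $\calG$.

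If $s \in \calG(U)$, call $V$ good if $s|_V \in \calF(V)$. Condition (c) follows from the exactness in the middle of \eqref{eq:sequence}, so $s \in \calF(U)$.

Finally, we induct on $i \geq 1$. For any bisection, the map
\[
H^{i-1}(V_-,\calG) \oplus H^{i-1}(V_+,\calG) \to H^{i-1}(V_0,\calG)
\]
is surjective, by \eqref{eq:sequence} if $i=1$ and by induction if $i>1$. By Mayer--Vietoris, a class in $H^i(V,\calG)$ which vanishes on both halves is zero. Given $s \in H^i(U,\calG)$, call $V$ good if $s|_V=0$. Cohomology classes of positive degree vanish locally, so $s=0$.
\end{proof}

\begin{theorem} \label{T:Tate}
Suppose that $(A,A^{\Gr})$ is sheafy. For any covering $\frakU$ of a rational subspace $U$ by rational subspaces,
\[
H^i(U,\calO) = \check{H}^i(U,\calO;\frakU) = \begin{cases} \calO(U) & (i=0), \\ 0 & (i>0). \end{cases}
\]
In particular, for $U=X$ these groups are $A$ and $0$.
\end{theorem}
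\begin{proof}
For $\calF=\calO$, the sequence \eqref{eq:sequence} is left exact by hypothesis, and right exact by Lemma~\ref{L:Laurent}(a). Lemma~\ref{L:acyclic} then computes the sheaf cohomology of every rational subspace. Finite intersections of members of $\frakU$ are rational, so Leray's theorem gives the \v{C}ech cohomology.
\end{proof}

\section{Glueing by elementary matrices}
\label{sec:glueing}

Throughout \S\ref{sec:glueing}, assume that $(A,A^{\Gr})$ is sheafy. In the two lemmas, fix a bisection of a rational subspace $U$, with notation as in Definition~\ref{D:Laurent}. The norm of a matrix is the maximum of the norms of its entries. An \emph{elementary} matrix is a block matrix of the form $\left(\begin{smallmatrix} 1 & * \\ 0 & 1 \end{smallmatrix}\right)$ or $\left(\begin{smallmatrix} 1 & 0 \\ * & 1 \end{smallmatrix}\right)$.

\begin{lemma} \label{L:factor}
Any product $g \in \GL_N(B_0)$ of elementary matrices can be written as $g = g_+^{-1} g_-$ with $g_\pm \in \GL_N(B_\pm)$.
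\end{lemma}
\begin{proof}
Write $g^{-1}$ as a product of elementary matrices, and approximate their off-diagonal blocks using Lemma~\ref{L:Laurent}(b). This gives $h \in \GL_N(B_+)$ such that $hg = 1+\epsilon$ with $\nm{\epsilon}<1/2$.

What remains is Cartan's lemma. Put $z_0=\epsilon$. Given $z_k$, write $z_k = x_k-y_k$ as in Lemma~\ref{L:Laurent}(a), and put $z_{k+1} = y_k\epsilon$. Then $\nm{x_k}$ and $\nm{y_k}$ are at most $(2\nm{\epsilon})^{k+1}$. The sums $x = \sum_k x_k$ and $y = \sum_k y_k$ thus converge over $B_-$ and $B_+$, have norm less than $1$, and satisfy $x-y = \epsilon+y\epsilon$. This says that $(1+y)hg = 1+x$. Take $g_+ = (1+y)h$ and $g_- = 1+x$.
\end{proof}

\begin{lemma} \label{L:glue}
Let $\calF$ be an $\calO$-module on $U$. Suppose given surjections $p_-: \calO^m \to \calF$ on $U_-$ and $p_+: \calO^n \to \calF$ on $U_+$, both surjective on sections over $U_0$. Then there is a surjection $p: \calO^{m+n} \to \calF$ on $U$. If $p_-$ and $p_+$ are split, we may take $p$ to be split.
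\end{lemma}
\begin{proof}
Choose matrices $u,w$ over $B_0$ such that $p_+ = p_-u$ and $p_- = p_+w$ on $U_0$. If $p_\pm$ have right inverses $i_\pm$, make the choice $u = i_-p_+$, $w = i_+p_-$. Put
\[
g = \begin{pmatrix} 1 & -u \\ 0 & 1 \end{pmatrix}
\begin{pmatrix} 1 & 0 \\ w & 1 \end{pmatrix}
\begin{pmatrix} 1 & -u \\ 0 & 1 \end{pmatrix}.
\]
Multiplying by one factor at a time gives
\[
(0,p_+)\,g = (p_-,0), \qquad \text{and in the split case} \qquad
g \begin{pmatrix} i_- \\ 0 \end{pmatrix} = \begin{pmatrix} 0 \\ i_+ \end{pmatrix}.
\]
Write $g = g_+^{-1}g_-$ by Lemma~\ref{L:factor}. The surjections $(p_-,0)\,g_-^{-1}$ on $U_-$ and $(0,p_+)\,g_+^{-1}$ on $U_+$ agree on $U_0$, and so define $p$. In the split case, their right inverses $g_-\binom{i_-}{0}$ and $g_+\binom{0}{i_+}$ also agree on $U_0$.
\end{proof}

\begin{theorem} \label{T:bundles}
If $(A,A^{\Gr})$ is sheafy, then taking global sections is an equivalence from locally free $\calO$-modules of finite rank to finite projective $A$-modules.
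\end{theorem}
\begin{proof}
Since $\calO(X)=A$, taking global sections is an equivalence between finite free modules over $\calO$ and over $A$, and hence between their direct summands. The quasi-inverse is $M \mapsto M \otimes_A \calO$. We must show that the direct summands of finite free $\calO$-modules are exactly the locally free modules of finite rank.

Let $\calF$ be locally free of finite rank. Call $V$ good if $\calF|_V$ is a direct summand of a finite free module. By Lemmas~\ref{L:bisection} and~\ref{L:glue}, $X$ is good.

Conversely, let $M$ be a finite projective $A$-module. Choose elements $a_j$ generating the unit ideal such that each $M[1/a_j]$ is free over $A[1/a_j]$. The rational subspaces $\{|a_j| \geq c\}$ for $c>0$ cover $X$. On each of them $a_j$ is a unit, so $M \otimes_A \calO$ is free there.
\end{proof}

\section{Sheafiness and coherent sheaves}

We no longer assume that $(A,A^{\Gr})$ is sheafy. Both criteria for sheafiness rest on the following two lemmas, which concern an arbitrary bisection with notation as in Definition~\ref{D:Laurent}. The first is Tate's diagram chase \cite[\S 8.2.3]{BGR}.

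\begin{lemma} \label{L:chase}
If $T-f$ is not a zero divisor in $L$, and $(T-f)L_{\geq 0}$, $(T-f)L_{<0}$, $(T-f)L$ are closed, then $0 \to B \to B_- \oplus B_+ \to B_0 \to 0$ is exact.
\end{lemma}
\begin{proof}
This complex is the quotient of the exact complex $0 \to B \to L_{\geq 0} \oplus L_{\leq 0} \to L \to 0$ by the exact subcomplex
\[
0 \to 0 \to (T-f)L_{\geq 0} \oplus (T-f)L_{<0} \to (T-f)L \to 0. \qedhere
\]
\end{proof}

\begin{lemma} \label{L:telescope}
If $z \in L$ and $t = (T-f)z$, then for all $k \in \ZZ$,
\[
z_k^2 = \sum_{n=0}^\infty \left( t_{k+n+1}z_{k-n} - t_{k-n}z_{k+n+1} \right).
\]
\end{lemma}
\begin{proof}
Since $t_i = z_{i-1}-fz_i$, the $n$-th term equals $z_{k+n}z_{k-n} - z_{k+n+1}z_{k-n-1}$. The sum telescopes, and $z_{k+n}z_{k-n} \to 0$ by the definition of $L$.
\end{proof}

\begin{defn}
A Banach ring $B$ is \emph{uniform} if there is a real $c>0$ with $\nm{x^2} \geq c\nm{x}^2$ for all $x \in B$. The pair $(A,A^{\Gr})$ is \emph{really stably uniform} if $\calO(U)$ is uniform for every rational subspace $U$.
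\end{defn}

For Huber's spaces, the next result is due to Buzzard--Verberkmoes \cite{buzzard-verberkmoes} and Mihara \cite{mihara}.

\begin{theorem} \label{T:uniform}
A really stably uniform pair $(A,A^{\Gr})$ is sheafy.
\end{theorem}
\begin{proof}
For any bisection and any $z \in L$, Lemma~\ref{L:telescope} gives
\[
c\nm{z}^2 \leq \max_k q^{2k}\nm{z_k^2} \leq q^{-1}\nm{(T-f)z}\,\nm{z}.
\]
Thus $\nm{(T-f)z} \geq cq\nm{z}$, so multiplication by $T-f$ is injective and takes closed subgroups to closed subgroups. By Lemmas~\ref{L:chase} and~\ref{L:acyclic}, $\calO$ agrees with its sheafification on rational subspaces. It then does so on all open sets, by taking inverse limits.
\end{proof}

\begin{defn}
A Banach ring $B$ is \emph{really strongly noetherian} if $B\{T_1/r_1,\dots,T_n/r_n\}$ is noetherian for all $n \geq 0$ and all $r_i>0$. This property passes to these rings and to their quotients by closed ideals. If $A$ has it, then so does every $\calO(U)$ with $U$ rational, and so do the rings $L_{\geq 0}$, $L_{\leq 0}$, $L$ attached to any bisection.
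\end{defn}

The next statement is usually deduced from the open mapping theorem. We borrow from \cite[Lemma~8.9]{reified} the device of adjoining an invertible variable, but then use the ascending chain condition directly.

\begin{lemma} \label{L:lift}
Let $B$ be a really strongly noetherian Banach ring, and let $\phi: B^m \to B^n$ be a linear map with image $N$. There is a constant $K$ such that each $x \in N$ has a preimage of norm at most $K\nm{x}$. Consequently, all submodules of $B^n$ are closed.
\end{lemma}
\begin{proof}
Otherwise, for each $k \geq 0$ there is a nonzero $x_k \in N$ all of whose preimages have norm greater than $k!\,\nm{x_k}$. Choose $e_k \in \ZZ$ with $2^{-k-1} < 2^{e_k}\nm{x_k} \leq 2^{-k}$. For $0<\rho \leq 1$, put $R_\rho = B\{S/2,2/S,T/\rho\}$, and set
\[
y_j = \sum_{k \geq j} x_k S^{e_k} T^{k-j} \in R_1^n.
\]
Modulo $\phi(R_1^m)$ we have $y_{j-1} \equiv Ty_j$, so the classes of the $y_j$ generate an ascending chain of submodules. Since $R_1$ is noetherian, there are $j \geq 1$ and $h \in R_1$ with $y_j \equiv hy_{j-1} \equiv hTy_j$. For small $\rho$, the element $1-hT$ is a unit in $R_\rho$, so $y_j = \phi(z)$ for some $z \in R_\rho^m$. The coefficient of $S^{e_k}T^{k-j}$ in $z$ is a preimage of $x_k$ of norm at most $2^{k+1}\rho^{j-k}\nm{z}\,\nm{x_k}$. This is a contradiction for large $k$.

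Every submodule of $B^n$ is such an image $N$. An element of its closure is the sum of a null sequence in $N$, which we may lift to a null sequence in $B^m$ and sum there.
\end{proof}

The use of a two-term flat resolution in the next proof goes back to the treatment of strongly noetherian Tate rings; compare \cite[\S 2]{huber2}.

\begin{lemma} \label{L:flat}
Suppose that $A$ is really strongly noetherian. For any bisection, the $B$-modules $B_-$, $B_+$, $B_0$ are flat, and $0 \to B \to B_- \oplus B_+ \to B_0 \to 0$ is exact.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:lift}, an element of $L^n$ whose coefficients lie in a submodule $N \subseteq B^n$ belongs to $NL$. Taking $N$ to be the module of solutions of a linear equation over $B$, we see from the equational criterion that $L$ is flat over $B$.

Let $\frakp$ be a prime ideal of $B$, and suppose that $(T-f)z \in \frakp L$. Since $\frakp$ is closed, Lemma~\ref{L:telescope} gives $z_k^2 \in \frakp$ for all $k$, whence $z \in \frakp L$. So $T-f$ is injective on $L/\frakp L$. Any finite $B$-module $M$ has a finite filtration with quotients of the form $B/\frakp$. As $L$ is flat, $T-f$ is therefore injective on $M \otimes_B L$.

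By Lemma~\ref{L:lift}, all ideals of $L_{\geq 0}$, $L_{\leq 0}$ and $L$ are closed. Lemma~\ref{L:chase} now gives the exact sequence. Moreover, each $B_*$ is the cokernel of a map $T-f$ between two direct summands of $L$, and this map is injective after tensoring with any finite $M$. Hence $\Tor_1^B(M,B_*)=0$, and $B_*$ is flat.
\end{proof}

\begin{theorem} \label{T:noetherian}
If $A$ is really strongly noetherian, then $(A,A^{\Gr})$ is sheafy. More generally, let $U$ be a rational subspace and $M$ a finite $\calO(U)$-module. Then $V \mapsto M \otimes_{\calO(U)} \calO(V)$, for $V \subseteq U$ rational, defines an acyclic sheaf $\widetilde{M}$ on $U$. The functor $M \mapsto \widetilde{M}$ is exact and fully faithful.
\end{theorem}
\begin{proof}
The exact sequence of Lemma~\ref{L:flat} ends in a flat module, so stays exact after tensoring with any module. Lemma~\ref{L:acyclic} thus gives the first two assertions. It follows that $\Hom(\widetilde{M},\widetilde{N}) = \Hom(M,\widetilde{N}(U)) = \Hom(M,N)$.

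For exactness, let $V \subseteq U$ be given by \eqref{eq:rational}, with $|f_0| \geq c$ on $V$. We reach $V$ from $U$ by passing to a half finitely many times: first impose $|f_0| \geq c$, then each condition $|f_i| \leq q_i|f_0|$. By Lemma~\ref{L:flat}, $\calO(U) \to \calO(V)$ is flat.
\end{proof}

\begin{theorem} \label{T:coherent}
If $A$ is really strongly noetherian, then taking global sections is an equivalence from coherent $\calO$-modules to finite $A$-modules.
\end{theorem}
\begin{proof}
By Theorem~\ref{T:noetherian}, on any rational subspace the sheaves of the form $\widetilde{M}$ are closed under kernels and cokernels. In particular, they are coherent. It remains to show that a coherent sheaf $\calF$ on $X$ has this form.

Call $V$ good for $\calF$ if $\calF|_V \cong \widetilde{M}$ for some finite $\calO(V)$-module $M$. Since $\calF$ is locally finitely presented, every point has a good neighborhood. Suppose that both halves of a bisection of $V$ are good. Generators of the two modules give maps $p_\pm$ as in Lemma~\ref{L:glue}, and hence a surjection $p: \calO^N \to \calF$ on $V$. Both halves are good for $\ker(p)$, so the same argument gives a surjection $\calO^{N'} \to \ker(p)$ on $V$. Then $\calF|_V$ is the cokernel of a map $\calO^{N'} \to \calO^N$, so $V$ is good for $\calF$. By Lemma~\ref{L:bisection}, so is $X$.
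\end{proof}

\begin{thebibliography}{99}

\bibitem{andreychev}
G. Andreychev, Pseudocoherent and perfect complexes and vector bundles on analytic adic spaces, arXiv:2105.12591.

\bibitem{bambozzi-kremnizer}
F. Bambozzi and K. Kremnizer, On the sheafyness property of spectra of Banach rings, arXiv:2009.13926.

\bibitem{BGR}
S. Bosch, U. G\"untzer, and R. Remmert, \textit{Non-Archimedean Analysis}, Grundlehren der Math. Wiss. 261, Springer, 1984.

\bibitem{buzzard-verberkmoes}
K. Buzzard and A. Verberkmoes, Stably uniform affinoids are sheafy, \textit{J. reine angew. Math.} \textbf{740} (2018), 25--39.

\bibitem{gunning-rossi}
R.C. Gunning and H. Rossi, \textit{Analytic Functions of Several Complex Variables}, Prentice-Hall, 1965.

\bibitem{harbater-hartmann}
D. Harbater and J. Hartmann, Patching over fields, arXiv:0710.1392.

\bibitem{huber1}
R. Huber, Continuous valuations, \textit{Math. Z.} \textbf{212} (1993), 455--477.

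\bibitem{huber2}
R. Huber, A generalization of formal schemes and rigid analytic varieties, \textit{Math. Z.} \textbf{217} (1994), 513--551.

\bibitem{johansson}
C. Johansson, Topics in adic spaces, arXiv:2410.02419.

\bibitem{reified}
K.S. Kedlaya, Reified valuations and adic spectra, \textit{Res. Number Theory} \textbf{1} (2015), article 20; arXiv:1309.0574. Numbering refers to the version of August 4, 2015.

\bibitem{aws}
K.S. Kedlaya, Sheaves, stacks, and shtukas, in \textit{Perfectoid Spaces: Lectures from the 2017 Arizona Winter School}, Math. Surveys Monogr. 242, Amer. Math. Soc., 2019.

\bibitem{kedlaya-liu}
K.S. Kedlaya and R. Liu, Relative $p$-adic Hodge theory: foundations, \textit{Ast\'erisque} \textbf{371} (2015).

\bibitem{liu}
Z. Liu, Adic sheafiness of $\mathbf{A}_{\mathrm{inf}}$ Witt vectors over perfectoid rings, arXiv:2411.03573.

\bibitem{mihara}
T. Mihara, On Tate's acyclicity and uniformity of Berkovich spectra and adic spectra, \textit{Israel J. Math.} \textbf{216} (2016), 61--105.

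\bibitem{milnor}
J. Milnor, \textit{Introduction to Algebraic $K$-Theory}, Ann. of Math. Studies 72, Princeton Univ. Press, 1971.

\bibitem{vanderput}
M. van der Put, Cohomology on affinoid spaces, \textit{Compos. Math.} \textbf{45} (1982), 165--198.

\bibitem{vanderput-schneider}
M. van der Put and P. Schneider, Points and topologies in rigid geometry, \textit{Math. Ann.} \textbf{302} (1995), 81--103.

\bibitem{zavyalov}
B. Zavyalov, Sheafiness of strongly rigid-noetherian Huber pairs, arXiv:2102.02776.

\end{thebibliography}

\end{document}
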